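\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathscr{A}}
\newcommand{\Fcal}{\mathscr{F}}
\newcommand{\Kcal}{\mathscr{K}}
\newcommand{\Lcal}{\mathscr{L}}
\newcommand{\Mcal}{\mathscr{M}}
\newcommand{\Ncal}{\mathscr{N}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title{Xeric ball quotients via Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over a number field which is uniformized by the complex ball. A theorem of Garcia-Fritz and Pasten, whose arithmetic part also follows from work of Brunebarbe and Maculan, says that $X$ has sparse rational points over every number field, no rational curves, and no non-constant $p$-adic entire curves. We give a short proof from classical tools. Poincar\'e series produce an \'etale cover on which the bicanonical sheaf generates jets of high order, and one determinant then bounds the number of rational points. Neither volume estimates nor induction over subvarieties is needed.
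\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Throughout, $k$ is a number field with a fixed algebraic closure $k^\alg$, and $X$ is a smooth projective geometrically irreducible $k$-variety of dimension $n\ge 1$. We put $\nu=n[k:\Q]$. By a \emph{cover} of $X$ we mean a finite \'etale morphism $f:Y\to X_{k^\alg}$ with $Y$ irreducible.

\subsection{Sparsity on ball quotients}

Heights are multiplicative and absolute. For a line sheaf $\Lcal$ on $X$ and a finite extension $L/k$, write
$$
N_\Lcal(X,L,T)=\#\{x\in X(L): H_\Lcal(x)\le T\},\qquad T\ge 1.
$$
Garcia-Fritz and Pasten \cite{GP} call $X$ \emph{xeric} when, for an ample $\Acal$, the bound $N_\Acal(X,L,T)\ll T^\epsilon$ holds for all $L$ and all $\epsilon>0$, with a constant independent of $T$. They conjecture that this is equivalent to the absence of rational curves, and also to the absence of $p$-adic entire curves.

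Their paper culminates in a proof of this conjecture for \emph{compact ball quotients}. These are the manifolds $\B/\Gamma$, where $\B\subseteq\C^n$ is the open unit ball and $\Gamma\subseteq\mathrm{Aut}(\B)$ is discrete, torsion-free and co-compact.

\begin{theorem}[{\cite[Theorem 7.1]{GP}}]\label{ThmMain}
Suppose that $X_\tau^\an$ is a compact ball quotient for some embedding $\tau:k\to\C$. Then:
\begin{itemize}
\item[(i)] $X$ is xeric;
\item[(ii)] there is no rational curve, singular or not, in $X_{k^\alg}$;
\item[(iii)] if $p$ is any prime and $\sigma:k\to\C_p$ is any embedding, all analytic maps $(\A^1_{\C_p})^\an\to X_\sigma^\an$ are constant.
\end{itemize}
\end{theorem}

Our purpose is to give a simpler proof of this theorem.

\subsection{Earlier proofs}

The difficulty lies in (i), which is proved twice in \cite{GP}.

The first proof quotes the theorem of Brunebarbe--Maculan \cite{BM} on varieties with large fundamental group. That theorem develops the method of Ellenberg--Lawrence--Venkatesh \cite{ELV}, which for curves goes back to Ellenberg--Venkatesh \cite{EV}. One constructs a cover all of whose positive dimensional subvarieties have large degree, and then lowers the dimension one step at a time by means of auxiliary hypersurfaces. The subvarieties that appear vary with $T$ and can be singular. So one needs the uniform determinant method of Heath-Brown \cite{HB} and Broberg \cite{Broberg}, together with boundedness results for Hilbert schemes.

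The second proof bounds the Seshadri constant of the diagonal of a cover in terms of its injectivity radius. This bound is due to Hwang and To and rests on volume estimates for analytic curves; see \cite{HwangTo} and \cite[Section 7]{GP}. The cover is then descended to $k$, and a counting theorem of Tanimoto \cite{Tanimoto} is applied to its twists. For (iii), the argument of \cite{GP} combines the ampleness of $\Omega^1_X$ with the logarithmic derivative lemma of Cherry--Ru \cite{CherryRu}.

In related work, Memariansorkhabi \cite{Mem} uses volume estimates to count points on non-compact ball quotients, and Chiu \cite{Chiu} refines the first step of \cite{ELV} under additional hypotheses on a tower of covers. A proof of the strong Bombieri--Lang conjecture has just been announced \cite{OAI} (see \cite[Theorem 2.1]{Desai} for the statement). This far deeper result would give finiteness in (i). We have not examined it and make no use of it.

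\subsection{Counting with jets}

Recall that a line sheaf $\Mcal$ on $Y$ \emph{generates $m$-jets} if the map $H^0(Y,\Mcal)\to\Mcal\otimes\Ocal_{Y,y}/\mfrak_y^{m+1}$ is onto for every closed point $y$. We deduce (i) from the following criterion.

\begin{theorem}[Jets and rational points]\label{ThmJets}
Let $\Lcal$ be a line sheaf on $X$ and let $r\ge 1$ be an integer. Suppose that $f^*\Lcal$ generates $(2r^n-1)$-jets for some cover $f$ of $X$. Then
$$
N_\Lcal(X,k,T)\ll T^{2\nu/r}.
$$
\end{theorem}

The proof uses a determinant in the manner of Bombieri--Pila \cite{BP}. The simplification comes from fixing its size by the order of the jets instead of by the number of sections. Nearby points of small height are then confined to a linear space too small to contain a curve of the cover. Thus we reach finite sets in one step, and there is no induction. Moreover, the hypothesis concerns one point at a time, unlike positivity of the diagonal. For ball quotients it can be read off from the first term of a Poincar\'e series.

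Apart from elementary geometry, analysis and height theory, the results that we assume are the Chevalley--Weil theorem, Malcev's theorem on residual finiteness, and the comparison theorems between algebraic and analytic geometry. Each is stated where it is used.

\subsection{Structure of the paper}

Section \ref{SecEtale} contains a pigeonhole lemma on covers, from which Theorem \ref{ThmJets} is derived in Section \ref{SecJets}. Section \ref{SecSym} gives the $p$-adic estimate needed for (iii). Theorem \ref{ThmMain} is proved in Section \ref{SecBall}. As a complement, Section \ref{SecDiag} shows that the same pigeonhole lemma yields the general counting theorem \cite[Theorem 6.2]{GP}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\'Etale covers}\label{SecEtale}

All the arithmetic of the proof is in this section. We begin with two classical facts.

The first is the \emph{Chevalley--Weil theorem} \cite[Section 10.3]{BG}: given a cover $f:Y\to X_{k^\alg}$, there is a finite extension $L/k$ over which $Y$ and $f$ are defined and such that $f^{-1}(X(k))\subseteq Y(L)$.

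The second is \emph{Liouville's inequality}. Let $F$ be a global section of a line sheaf $\Ncal$ on a projective variety $W$ over a number field $L$. Fix a continuous metric on $\Ncal_\sigma$ for each $\sigma:L\to\C$. Then
\begin{equation}\label{EqLiouville}
\max_\sigma\|F(w^\sigma)\|_\sigma\gg H_\Ncal(w)^{-1}\qquad\text{for all }w\in W(L)\text{ with }F(w)\ne0.
\end{equation}
Indeed, complete the metrics to an adelic metric. By the product formula, the normalized product of the $\|F(w)\|_v$ over all places is $H_\Ncal(w)^{-1}$ up to a bounded factor. The contribution of the finite places is bounded above because $F$ is regular; see \cite[Chapter 2]{BG}.

The next lemma is a several-point form, on a cover, of the repulsion argument of McKinnon \cite{McKinnon} and Tanimoto \cite{Tanimoto}; the use of repulsion on covers comes from \cite{GP}. The degree of the Chevalley--Weil field affects only the implicit constant, which is why twists will not be required. We write $\Mcal^{\boxtimes\ell}$ for the tensor product of the pull-backs of $\Mcal$ under the projections $Y^\ell\to Y$.

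\begin{lemma}[Repulsion on a cover]\label{LemmaRepulsion}
Let $\Lcal$ be a line sheaf on $X$, let $f:Y\to X_{k^\alg}$ be a cover, and let $\ell,b\ge1$ be integers. Let $\Fcal$ be a finite set of global sections of $(f^*\Lcal)^{\boxtimes\ell}$, each vanishing to order at least $b$ at all points $(y,\dots,y)$ with $y\in Y(k^\alg)$. Then for $T\ge 1$ the set
$$
\Sigma(T)=\{y\in f^{-1}(X(k)) : H_\Lcal(f(y))\le T\}
$$
is a union of $O(T^{\nu\ell/b})$ subsets $S$ such that every $F\in\Fcal$ vanishes on $S^\ell$.
\end{lemma}

\begin{proof}
Take $L$ as in the Chevalley--Weil theorem, large enough for the sections in $\Fcal$ to be defined over it. Fix a Riemannian metric on $X_\rho^\an$ for each $\rho:k\to\C$, and give each $Y_\sigma^\an$, for $\sigma:L\to\C$, the pulled-back metric. Let $0<\delta\le1$. The constants below are independent of $\delta$ and $T$.

The map $X(k)\to\prod_\rho X_\rho^\an$ factors through a smooth map from $\prod_{v\mid\infty}X(k_v)$, which is a compact real manifold of dimension $\nu$. So $X(k)$ is a union of $O(\delta^{-\nu})$ classes, each lying in a ball of radius $\delta$ in every $X_\rho^\an$. By path lifting, the preimage of such a ball in $Y_\sigma^\an$ is a union of $\deg f$ balls of radius $\delta$. Sort the points above a class according to which of these balls contains them, for each $\sigma$. This multiplies the number of classes by at most the constant $(\deg f)^{[L:\Q]}$. Hence $\Sigma(T)$ is a union of $O(\delta^{-\nu})$ sets $S$, each of diameter at most $2\delta$ in every $Y_\sigma^\an$.

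Let $w=(y_1,\dots,y_\ell)\in S^\ell$ and $F\in\Fcal$. For every $\sigma$, the point $w^\sigma$ is at distance $O(\delta)$ from $(y_1^\sigma,\dots,y_1^\sigma)$. Taylor's theorem and compactness give $\|F(w^\sigma)\|_\sigma\ll\delta^b$. The height of $w$ relative to $(f^*\Lcal)^{\boxtimes\ell}$ is $O(T^\ell)$. Therefore, if $F(w)\ne0$, then \eqref{EqLiouville} gives $\delta^bT^\ell\gg1$. This is impossible for $\delta=cT^{-\ell/b}$ with $c>0$ a small enough constant, and this choice of $\delta$ proves the lemma.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generation of jets}\label{SecJets}

We now apply Lemma \ref{LemmaRepulsion} to determinants.

\begin{proof}[Proof of Theorem \ref{ThmJets}]
Let $f:Y\to X_{k^\alg}$ be the given cover, and put $\Mcal=f^*\Lcal$ and $\ell=2r^n$. Since $\Mcal$ generates $(\ell-1)$-jets, it is globally generated and has at least $\ell$ independent sections. Fix a basis of $H^0(Y,\Mcal)$ and let $\phi:Y\to\Pro^M$ be the associated morphism. Let $\Fcal$ consist of the sections
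$$
F(y_1,\dots,y_\ell)=\det\big(s_i(y_j)\big)_{1\le i,j\le\ell}
$$
of $\Mcal^{\boxtimes\ell}$, where $s_1,\dots,s_\ell$ are any distinct members of the basis.

Each $F$ vanishes to order at least $b=r^{n+1}$ at every point $(y,\dots,y)$. Indeed, $\Ocal_{Y,y}/\mfrak_y^r$ has dimension at most $r^n$. So, after an invertible linear change of $s_1,\dots,s_\ell$, at least $\ell-r^n=r^n$ of them vanish to order at least $r$ at $y$. The change multiplies $F$ by a non-zero constant, and each of these $r^n$ rows contributes at least $r$ to the order of the determinant.

As $\ell/b=2/r$, Lemma \ref{LemmaRepulsion} divides $\Sigma(T)$ into $O(T^{2\nu/r})$ sets $S$ for which all these minors vanish. In other words, each $\phi(S)$ lies in a linear subspace $\Lambda\subseteq\Pro^M$ of dimension $\ell-2$. Since $N_\Lcal(X,k,T)\le\#\Sigma(T)$, it remains to bound $\#\phi^{-1}(\Lambda)$ independently of $\Lambda$.

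Suppose that $\phi^{-1}(\Lambda)$ contains an integral curve $C$, and take a smooth point $y$ of $C$. By hypothesis, $H^0(Y,\Mcal)$ surjects onto the $\ell$-dimensional space $\Mcal\otimes\Ocal_{C,y}/\mfrak_{C,y}^{\ell}$. But the kernel contains the linear forms vanishing on $\Lambda$, and these have codimension $\ell-1$. This contradiction shows that every $\phi^{-1}(\Lambda)$ is finite. The projection from $\{(y,\Lambda):\phi(y)\in\Lambda\}$ to the Grassmannian is thus proper with finite fibres. So it is a finite morphism, and its fibres have bounded cardinality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Symmetric differentials}\label{SecSym}

For item (iii) we need the following special case of \cite[Lemma 4.3]{CherryRu}. Since no poles are allowed, it follows directly from the usual estimate for the derivative of a $p$-adic power series.

\begin{lemma}[$p$-adic maps and differentials]\label{LemmaPadic}
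Let $Z\subseteq\Pro^M$ be a smooth projective variety over $\C_p$, and let $\omega\in H^0(Z,S^m\Omega_Z^1)$ with $m\ge1$. Then $g^*\omega=0$ for every analytic map $g:(\A^1_{\C_p})^\an\to Z^\an$.
\end{lemma}

\begin{proof}
On the affine chart $x_i\ne0$ of $Z$, write $\omega$ as a polynomial $P_i$ in the $x_j/x_i$ and the $d(x_j/x_i)$, homogeneous of degree $m$ in the latter. Let $c$ bound the absolute values of the coefficients of $P_0,\dots,P_M$. Write $g^*\omega=h(t)\,(dt)^m$ with $h$ entire.

Let $R\in|\C_p^\times|$. On the ring of analytic functions on the disc $|t|\le R$, the Gauss norm $|\sum a_et^e|_R=\max_e|a_e|R^e$ is multiplicative and ultrametric, and it satisfies $|u'|_R\le|u|_R/R$. We extend it to the fraction field. The ring is a principal ideal domain, so on the disc we can write $g=[g_0:\dots:g_M]$ with analytic $g_j$. Choose $i$ with $|g_i|_R$ maximal and put $u_j=g_j/g_i$. Then $|u_j|_R\le1$, and $|u_j'|_R\le1/R$ by the quotient rule. Hence
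$$
|h|_R=|P_i(u,u')|_R\le cR^{-m}.
$$
The left side is non-decreasing in $R$. Letting $R\to\infty$ gives $h=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Compact ball quotients}\label{SecBall}

Assume now that $X_\tau^\an=\B/\Gamma$ as in Theorem \ref{ThmMain}; the action of $\Gamma$ is free and properly discontinuous. We obtain both the jets and the symmetric differentials by summing over the group. The construction is Poincar\'e's (see \cite[Chapter 5]{Kollar} and \cite{Wu}), and we start by recalling why it converges. Let $D\gamma$ be the Jacobian matrix of $\gamma\in\Gamma$ and let $J_\gamma=\det D\gamma$.

\begin{lemma}[Convergence]\label{LemmaConv}
For every compact set $C\subseteq\B$ we have $\sum_{\gamma\in\Gamma}\sup_C|J_\gamma|^2<\infty$.
\end{lemma}

\begin{proof}
Each point of $\B$ has an open neighborhood $U$ whose translates are disjoint. For the Euclidean volume,
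$$
\sum_\gamma\int_U|J_\gamma|^2=\sum_\gamma\mathrm{vol}(\gamma U)\le\mathrm{vol}(\B).
$$
By the mean value inequality, the supremum of $|J_\gamma|^2$ on a given compact subset of $U$ is $O(\int_U|J_\gamma|^2)$, uniformly in $\gamma$. Finitely many such subsets cover $C$.
\end{proof}

The growth of local positivity along towers of covers is known in much greater generality, by work of Yeung \cite{Yeung} and Di Cerbo--Di Cerbo \cite{DD}. The case that we need has a direct proof.

\begin{lemma}[Producing jets]\label{LemmaJets}
For every $m\ge0$ there is a cover $f$ of $X$ such that $f^*\Kcal_X^{\otimes2}$ generates $m$-jets, where $\Kcal_X$ is the canonical sheaf.
\end{lemma}

\begin{proof}
Malcev's theorem \cite{Malcev} says that finitely generated linear groups are residually finite. It applies to $\Gamma$, which is the fundamental group of a compact manifold and lies in the linear group $\mathrm{PU}(n,1)$. So there are normal subgroups $\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ of finite index in $\Gamma$ with trivial intersection.

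Let $V$ be the space of polynomials on $\C^n$ of degree at most $m$. For $P\in V$ put
$$
\Theta_jP=\sum_{\gamma\in\Gamma_j}(P\circ\gamma)\,J_\gamma^2.
$$
As $P$ is bounded on $\B$, the series converges locally uniformly by Lemma \ref{LemmaConv}. By the chain rule, $\Theta_jP\cdot(dz_1\wedge\dots\wedge dz_n)^{\otimes2}$ is $\Gamma_j$-invariant, so it is a bicanonical section on $\B/\Gamma_j$. Every $\gamma\ne1$ is absent from the sum once $j$ is large. Hence $\Theta_jP\to P$ locally uniformly, and the same holds for all derivatives by Cauchy's estimates.

Fix a compact set $C\subseteq\B$ with $\Gamma C=\B$. For $z\in C$, consider the endomorphism of $V$ sending $P$ to the Taylor polynomial of order $m$ of $\Theta_jP$ at $z$. As $j\to\infty$ it tends to the identity, uniformly in $z\in C$. So we can fix $j$ for which it is invertible for all $z\in C$. The bicanonical sheaf of $\B/\Gamma_j$ then generates $m$-jets along the image of $C$. It does so everywhere, because the translates of this image under $\Gamma/\Gamma_j$ fill $\B/\Gamma_j$.

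Finally, extend $\tau$ to $k^\alg$. Every connected finite covering space of $X_\tau^\an$ comes from a cover of $X$ \cite[XII.5.1 and X.1.8]{SGA1}; let $f:Y\to X_{k^\alg}$ correspond to $\B/\Gamma_j$. By GAGA and flat base change, the holomorphic sections of an algebraic vector bundle on a projective variety over a subfield of $\C$ are the $\C$-linear combinations of the sections defined over that subfield. Thus $\Kcal_Y^{\otimes2}=f^*\Kcal_X^{\otimes2}$ generates $m$-jets.
\end{proof}

The next lemma takes the place of the ampleness of $\Omega^1_X$. We view a symmetric differential as a homogeneous polynomial function on each tangent space.

\begin{lemma}[Producing symmetric differentials]\label{LemmaSym}
For every non-zero tangent vector of $\B/\Gamma$, some holomorphic symmetric differential of positive degree does not vanish on it.
\end{lemma}

\begin{proof}
After conjugating $\Gamma$ and rescaling, we may assume that the vector is the image of $e_1=\partial/\partial z_1$ at $0$. Put $\lambda(z)=1-|z|^2$. The Bergman metric
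$$
\xi\mapsto\lambda(z)^{-1}|\xi|^2+\lambda(z)^{-2}|\langle\xi,z\rangle|^2
$$
is invariant under $\mathrm{Aut}(\B)$. It lies between $\lambda(z)^{-1}|\xi|^2$ and $\lambda(z)^{-2}|\xi|^2$, and its determinant is $\lambda(z)^{-n-1}$. Therefore, for the Euclidean operator norm,
$$
\|D\gamma(z)\|^2\le\frac{\lambda(\gamma z)}{\lambda(z)^2}\qquad\text{and}\qquad|J_\gamma(z)|^2=\left(\frac{\lambda(\gamma z)}{\lambda(z)}\right)^{n+1}.
$$
In particular $\|D\gamma\|^{2n+2}\le\lambda^{-n-1}|J_\gamma|^2$. By Lemma \ref{LemmaConv}, for $m\ge2n+2$ the series
$$
\omega_m=\sum_{\gamma\in\Gamma}\gamma^*(dz_1)^m
$$
converges locally uniformly to a $\Gamma$-invariant symmetric differential. Evaluate it on $e_1$ at $0$. The term $\gamma=1$ gives $1$. Any other term has absolute value at most $\|D\gamma(0)\|^m$, and $\|D\gamma(0)\|^2\le\lambda(\gamma(0))<1$ because the action is free. By dominated convergence, $\omega_m(e_1)\to1$ as $m\to\infty$.
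\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
\emph{Item (i).} The hypothesis persists under finite extensions of $k$, so it is enough to count $k$-rational points. Let $\Acal$ be ample and fix $a\ge1$ such that $\Acal^{\otimes a}\otimes\Kcal_X^{\otimes-2}$ is globally generated. Then $H_{\Kcal_X^{\otimes2}}\ll H_\Acal^a$. By Lemma \ref{LemmaJets}, Theorem \ref{ThmJets} applies to $\Lcal=\Kcal_X^{\otimes2}$ for every $r\ge1$, giving
$$
N_\Acal(X,k,T)\ll_r T^{2a\nu/r}.
$$
As $a$ and $\nu$ do not depend on $r$, the exponent can be made arbitrarily small.

\emph{Item (iii).} In the bundle of tangent directions of $X$, consider the common zero locus of all symmetric differentials of positive degree defined over $k$. This is a closed subscheme defined over $k$. By Lemma \ref{LemmaSym} and GAGA it has no complex points over $\tau$, so it is empty.

Suppose that $g:(\A^1_{\C_p})^\an\to X_\sigma^\an$ is not constant. Since the characteristic is zero, $g'(t_0)\ne0$ for some $t_0\in\C_p$. By the previous paragraph, some symmetric differential $\omega$ of positive degree on $X_\sigma$ does not vanish on $g'(t_0)$. Then $g^*\omega\ne0$, contrary to Lemma \ref{LemmaPadic}.

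\emph{Item (ii).} A rational curve would give a non-constant morphism $\A^1_{k^\alg}\to X_{k^\alg}$. After embedding $k^\alg$ in $\C_p$, this contradicts (iii).
\end{proof}

\begin{remark}
The proofs of Lemmas \ref{LemmaConv} and \ref{LemmaJets}, and hence of (i), apply whenever $X_\tau^\an$ is the quotient of a bounded domain in $\C^n$ by a residually finite group acting freely and properly discontinuously. Such varieties are also covered by \cite{BM}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Counting with the diagonal}\label{SecDiag}

The proof above bypasses the counting theorem of \cite{GP}, which holds for arbitrary $X$. We close by recovering it from the case $\ell=2$ of Lemma \ref{LemmaRepulsion}. The sections used are those of Tanimoto's argument \cite{Tanimoto}.

Let $\Acal$ be ample on $X$ and let $f:Y\to X_{k^\alg}$ be a cover. Let $\beta$ be the blow-up of $Y\times Y$ along the diagonal, $E$ its exceptional divisor, and $G$ the class of $\beta^*(f^*\Acal)^{\boxtimes2}$. Denote by $s(f)\ge0$ the infimum of the rational numbers $t$ for which $tG-E$ is nef.

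\begin{theorem}\label{ThmDiag}
Let $s_0$ be the infimum of $s(f)$ over all covers $f$ of $X$. For every finite extension $L/k$ and every $\epsilon>0$,
$$
N_\Acal(X,L,T)\ll T^{2n[L:\Q]s_0+\epsilon}.
$$
\end{theorem}

The invariant $\hat s(X,\Acal)$ of \cite{GP} is the same infimum restricted to Galois covers defined over $k$. So $s_0\le\hat s(X,\Acal)$, and the statement contains \cite[Theorem 6.2]{GP}.

\begin{proof}
The number $s_0$ depends only on data over $k^\alg$, so we may assume $L=k$. Let $t>s_0$ be rational and choose $f$ with $s(f)<t$. The class $t'G-E$ is nef for some $t'<t$ and ample for all large $t'$. Hence $tG-E$ is ample, and we can write $t=a/b$ with positive integers $a,b$ such that $aG-bE$ is globally generated.

A basis of its sections gives a finite set $\Fcal$ of sections of $(f^*\Acal^{\otimes a})^{\boxtimes2}$ which vanish to order at least $b$ along the diagonal and have no common zero outside it. Apply Lemma \ref{LemmaRepulsion} with $\Lcal=\Acal^{\otimes a}$, $H_\Lcal=H_\Acal^a$ and $\ell=2$, and with $T^a$ in place of $T$. Each resulting set $S$ has at most one element, so $N_\Acal(X,k,T)\ll T^{2\nu t}$. It remains to take $t$ close to $s_0$.
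\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
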